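# Curvature of higher direct images for vector bundles and degenerate polarizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naumann and Berndtsson–Păun–Wang computed the curvature of $R^qf_*(\Omega^p_{\mathcal X/S}\otimes L)$ for a relatively positive line bundle $L$ and $p+q=n$. Their formula shows that, when $L$ is semipositive, the only negative contribution comes from the Kodaira–Spencer map. We extend the formula, with this control of signs, to vector bundles of any rank and to degrees $p+q=n+k$, under an open pointwise Hodge–Riemann condition on the curvature. The method is to use the matrix-valued curvature itself as the Lefschetz operator. For semipositive line bundles we obtain the optimal condition on the fibrewise rank of the curvature. We also treat singular fibres, and we show that Griffiths positivity cannot be replaced by Nakano positivity.

## 1. Introduction

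Let $f:\mathcal X\to S$ be a proper holomorphic submersion with fibres $X_t$ of dimension $n\ge1$. For a holomorphic vector bundle $F$ on $\mathcal X$ put
$$\mathcal H^{p,q}(F)=R^qf_*(\Omega^p_{\mathcal X/S}\otimes F).$$
Where $h^{p,q}(X_t,F)$ is constant, this is a vector bundle with fibres $H^{p,q}(X_t,F)$. It is Serre dual to $\mathcal H^{n-p,n-q}(F^*)$. We state results for negative $F$; those for positive $E=F^*$ follow by duality.

A curvature tensor is determined by its restrictions to discs. In curvature formulas we therefore take $S$ to be a disc with coordinate $t$. We put $\tau=i\,dt\wedge d\bar t$ and write the Chern curvature as $R\,dt\wedge d\bar t$. Cup product with the Kodaira–Spencer class of $\partial/\partial t$ is denoted by $\theta:H^{p,q}\to H^{p-1,q+1}$.

### 1.1. Known results

Let $L$ be a Hermitian line bundle that is positive on the fibres, and let $p+q=n$. Extending work of Berndtsson [Be] and Schumacher [Sc], Naumann [Na, Theorem 1] and independently Berndtsson–Păun–Wang [BPW] proved a formula which, on $\mathcal H^{p,q}(L^{-1})$, reads
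$$-\langle Ru,u\rangle=\langle\varphi u,u\rangle+\langle(\Box+1)^{-1}(\bar A\cup u),\bar A\cup u\rangle+\langle(\Box-1)^{-1}(A\cup u),A\cup u\rangle. \tag{1}$$
Here $\varphi$ is the geodesic curvature and $A$ is the Kodaira–Spencer form of the horizontal lift. If $L$ is semipositive on $\mathcal X$, it follows that
$$\langle Ru,u\rangle\le\|\theta u\|^2-\|\theta^*u\|^2. \tag{2}$$
For Hodge bundles, (2) is an equality, by Griffiths [Gr].

Later results are of two kinds.

* **General formulas.** Wang [W1] and Choi–Schumacher [CS] computed the curvature of the usual $L^2$ metric for all $(p,q)$ and all Hermitian bundles on a Kähler fibration. These formulas contain nonlocal terms of opposite signs and do not give (2) in general.
* **Results with a sign.** Fibrewise flat coefficients are treated in [BPW, CS]. The extreme case $\mathcal H^{n,q}(E)$ is treated in [MT, LY, W1], and with singular metrics in [Wat, QZZ]. In [BPW], the seminegativity of $\ker\theta$ is also extended across singular fibres.

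To my knowledge, beyond the extreme and fibrewise flat cases, a curvature formula implying (2) was known only for fibrewise definite line bundles in degree $n$. We remove the restrictions to rank one, to definite curvature, and to degree $n$.

### 1.2. The main theorem

Let $F$ have a smooth Hermitian metric, Chern connection $\nabla=\partial+\bar\partial$, and sesquilinear wedge pairing $\{\cdot,\cdot\}$. Put
$$\mathsf L=-i\nabla^2=-i\Theta_F\wedge\cdot\,,\qquad \epsilon_{p,q}=(-1)^q\,i^{(p+q)^2}.$$
Fix $0\le k\le n$ and put $r=n-k$. If $k>0$, fix a Kähler form $\omega$ on $\mathcal X$. If $k=0$, then $\omega^k=1$ and no Kähler form is used. We often omit wedge signs.

**Definition.** Let $T\subset T_x\mathcal X$ be a complex subspace of dimension $N\ge k$. Condition $\mathrm{HR}_k$ holds on $T$ if, for all $m=p+q\le N-k$ and all nonzero $u\in\bigwedge^{p,q}T^*\otimes F_x$,
$$\omega^k\mathsf L^{N-k-m+1}u=0\quad\Longrightarrow\quad\epsilon_{p,q}\,\omega^k\{\mathsf L^{N-k-m}u,u\}>0 .$$

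This is an open condition on the curvature at $x$. For a negative line bundle, $\mathrm{HR}_0$ is the classical Hodge–Riemann theorem.

Assume that $\mathrm{HR}_k$ holds *on the fibres*, that is, on every $T_xX_t$. Call a fibre form $u$ of type $(p,q)$ with $p+q=r$ *primitive* if $\omega^k\mathsf Lu=0$. By Lemma 2.1, there are then a unique $(p,q)$-form $\hat u$ on $\mathcal X$ and a unique primitive form $\Phi u$ such that
$$\hat u|_{X_t}=u,\qquad \omega^k\mathsf L\hat u=\tau\wedge\omega^k\,\Phi u. \tag{3}$$
Both depend pointwise and linearly on $u$. The endomorphism $\Phi$ replaces the geodesic curvature.

If $k>0$, let $v$ be the $\omega$-horizontal lift of $\partial/\partial t$ and put $c=|v|_\omega^2$. If $k=0$, let $v$ be any smooth $(1,0)$ lift and put $c=0$. For a smooth family $u$ of primitive forms, define on each fibre
$$\mu=\iota_v\partial\hat u,\qquad\eta=\iota_v\bar\partial\hat u,\qquad\xi=\iota_{\bar v}\partial\hat u,\qquad\nu=\iota_{\bar v}\bar\partial\hat u. \tag{4}$$
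Their types are $(p,q)$, $(p-1,q+1)$, $(p+1,q-1)$ and $(p,q)$.

Section 3 constructs from $\mathsf L$ an inner product on fibre forms and a Laplacian $\Box\ge0$ in degree $r$. We write $H$ for the orthogonal projection onto the representatives in part (i) below, and $a^\perp=a-Ha$.

**Theorem A.** *Assume $\mathrm{HR}_k$ on the fibres.*

*(i) $H^{p,q}(X_t,F)=0$ for $p+q<r$. For $p+q=r$, every Dolbeault class has a unique representative $u$ with $\omega^k\partial u=0$, and*
$$\|u\|^2=\epsilon_{p,q}\int_{X_t}\omega^k\{u,u\}$$
*is a positive definite Hermitian form on $H^{p,q}(X_t,F)$.*

*(ii) Let $p+q=r$ and let $h^{p,q}(X_t,F)$ be constant. Then this metric is smooth, the forms $\mu^\perp,\eta,\xi$ on $X_t$ depend only on $u|_{X_t}$, and*
$$\begin{aligned}-\langle Ru,u\rangle={}&\|\theta^*u\|^2-\|\theta u\|^2+\langle\Phi u,u\rangle+k!\int_{X_t}c\,|\partial u|^2_\omega\,dV_\omega\\&+\langle(\Box+1)^{-1}\mu^\perp,\mu^\perp\rangle+\langle(\Box+1)^{-1}\xi^\perp,\xi^\perp\rangle.\end{aligned}\tag{5}$$
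*The last three terms are nonnegative, and the integral is absent when $k=0$. Thus (2) holds if $\Phi\ge0$. If $\mathrm{HR}_k$ also holds on every $T_x\mathcal X$, then $\Phi>0$, and (2) is strict for $u\ne0$.*

*(iii) If $k=0$, the spectral components of $\eta$ lie in $\{0\}\cup(1,\infty)$, and*
$$-\langle Ru,u\rangle=\langle\Phi u,u\rangle+\langle(\Box+1)^{-1}\xi,\xi\rangle+\langle(\Box-1)^{-1}\eta,\eta\rangle. \tag{6}$$
*For $F=L^{-1}$ with $L$ a fibrewise positive line bundle, the metric is Naumann's and (6) is (1).*

By duality, the right side of (5) gives the curvature of the direct images of $E=F^*$ in total degree $n+k$. In general the metric differs from the usual $L^2$ metric, and this change is what gives the terms their signs.

### 1.3. Applications and sharpness

**Theorem B.** *In each of the following cases, $\mathrm{HR}_k$ holds on the fibres and $\Phi\ge0$ over every disc in $S$. Hence (5) and (2) hold for $p+q=n-k$ wherever $h^{p,q}$ is constant.*

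*(a) $F=L^{-1}$, where $L$ is a semipositive line bundle whose curvature has rank at least $n-k$ on every $T_xX_t$.*

*(b) $k=0$ and $-i\Theta_F=\alpha\otimes\mathrm{Id}+B$, where $\alpha$ is a positive $(1,1)$-form. On every tangent subspace of dimension $N\in\{n,n+1\}$, the operator $B\wedge\cdot$ has norm at most $(\log2)/\sqrt N$ with respect to $\alpha$.*

*(c) $k=0$ and $F^*=\mathbb S G\otimes(\det G)^b$. Here $G$ is a Griffiths positive bundle of any rank, $\mathbb S$ is a Schur functor of degree $a\ge1$, and $b\ge2a(n+1)^2$.*

*In cases (b) and (c), $\Phi>0$.*

Case (a) treats the critical degree of Girbau's vanishing theorem, just as (1) treats the critical degree of Akizuki–Nakano vanishing.

The bound in (c) is independent of $G$ and of the fibres, so the statement is not made empty by Serre vanishing. For example, on a product of curves take $G$ to be an exterior product of positive bundles of fixed ranks and degrees, and take $a=1$. By Riemann–Roch and Künneth, all the groups with $p+q=n$ are nonzero once the genera are large.

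The next result allows singular fibres and jumping cohomology.

**Theorem C.** *Let $f:\mathcal X\to S$ be a surjective holomorphic map from a connected compact Kähler manifold to a compact Riemann surface, whose singular fibres have normal crossing support. Assume $\mathrm{HR}_k$ on all tangent spaces of smooth fibres and on all limits of such spaces, and assume $\Phi\ge0$ on the smooth fibres. Let*
$$0\ne\mathcal G\subset\bigoplus_{p+q=n-k}R^qf_*\big(\Omega^p_{\mathcal X/S}(\log)\otimes F\big)/\text{torsion}$$
*be a coherent subsheaf preserved by $\theta$ outside a finite set. Then $\deg\mathcal G\le0$, with strict inequality if $\Phi>0$ over some nonempty open subset of $S$. In particular, $\deg\mathcal G<0$ for the bundles in Theorem B(b) and (c).*

**Theorem D.**

*(i) The rank condition in Theorem B(a) is optimal. For all $p,q\ge1$ and $n\ge p+q$, there are a projective product family over a compact curve and a semipositive $L$ of fibrewise curvature rank $p+q-1$ such that no Hermitian metric on $\mathcal H^{p,q}(L^{-1})$ satisfies (2).*

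*(ii) The determinant twist in Theorem B(c) cannot be dropped. There are such a family with $n=3$ and a Griffiths positive $E$ for which no Hermitian metric on $\mathcal H^{1,2}(E^*)$ satisfies (2).*

*(iii) There are a product family of curves over a ball in $\mathbb C^3$ and a positive line bundle $L$ such that the $L^2$ metric on $R^1f_*L$ is not Nakano semipositive.*

Part (iii) shows that "Nakano positive" must be replaced by "Griffiths positive" in Corollary 3 of the arXiv version of [Na]. The curvature formula there is unaffected.

I do not claim that the constants in Theorem B(b) and (c) are optimal. For $\mathcal H^{n,q}(E)$, the results of [MT, W1] need weaker hypotheses than ours.

**Sources of the method.** Computing curvature from well-chosen representatives on the total space comes from [Be, BPW]. A normalization similar to (3) appears in [W1] in the extreme bidegree. Star operators of abstract Lefschetz bundles, and Hodge theory modulo $\ker\omega^k$ for a scalar Lefschetz operator, are developed in [W2], following [Ti]. Lemma 3.3 extends [BPW, Proposition 2.4]. The new step is to take the endomorphism-valued curvature as the Lefschetz operator. The Bianchi identity then plays the role of the Kähler condition.

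## 2. Linear algebra

Fix $T$ of dimension $N$. Write $W^{p,q}=\bigwedge^{p,q}T^*\otimes F_x$, and let $W^m$ be the part of total degree $m$. In this section $\mathsf L$ may be any Hermitian endomorphism-valued $(1,1)$-form. Thus it commutes with scalar forms, and $\{\mathsf Lu,u'\}=\{u,\mathsf Lu'\}$.

If $\mathrm{HR}_k$ holds, then
$$\omega^k\mathsf L^{N-k-m}:W^{p,q}\to W^{N-q,N-p}\quad\text{is bijective for } m=p+q\le N-k. \tag{HL}$$
Indeed, a nonzero element of the kernel would contradict the definition, and the two spaces have the same dimension.

**Deformation principle.** Let $\Omega$ be the product of a real scalar form and a power of $\mathsf L$, of total bidegree $(N-m,N-m)$. Suppose that $\Omega$ is bijective on $W^{p,q}$ and $\Omega\mathsf L^2$ is bijective on $W^{p-1,q-1}$. Then
$$W^{p,q}=\ker(\Omega\mathsf L)\oplus\mathsf LW^{p-1,q-1}. \tag{7}$$
The summands are orthogonal for the nondegenerate Hermitian form $\epsilon_{p,q}\{\Omega u,u'\}$. Its signature on $\ker(\Omega\mathsf L)$ is therefore constant along any continuous path on which both maps remain bijective.

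In particular, $\mathrm{HR}_k$ is open, and it propagates along paths on which (HL) holds.

We identify forms on the fibres with *vertical* forms, meaning those killed by $\iota_v$ and $\iota_{\bar v}$.

**Lemma 2.1.** *Assume $\mathrm{HR}_k$ on $T_xX_t$. For primitive $u$ of type $(p,q)$ with $p+q=r$, the equations (3) have a unique solution at $x$ with $\Phi u$ primitive. The solution depends linearly on $u$ and smoothly on the data. If $\mathrm{HR}_k$ also holds on $T_x\mathcal X$, then $\epsilon_{p,q}\,\omega^k\{\Phi u,u\}>0$ for $u\neq0$.*

*Proof.* Write
$$\hat u=u+dt\wedge a+d\bar t\wedge b+\tau\wedge e$$
with vertical $a,b,e$ of types $(p-1,q)$, $(p,q-1)$, $(p-1,q-1)$. The vertical part of $\omega^k\mathsf L\hat u$ is zero because $u$ is primitive.

In terms of the fibrewise operators, the coefficients of $dt$ and $d\bar t$ are $\omega^k\mathsf La$ and $\omega^k\mathsf Lb$, plus terms linear in $u$. By (HL) in degree $r-1$, they vanish for unique $a$ and $b$.

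By (HL) in degree $r$, the coefficient of $\tau$ is $\omega^k(\mathsf Le+z)$ for a unique $z\in W^{p,q}$ depending linearly on $u,a,b$. By (7), exactly one $e$ makes $\Phi u=\mathsf Le+z$ primitive. All these linear systems are invertible, which gives smoothness.

Finally, $\omega^k\mathsf L^2\hat u=\tau\,\omega^k\mathsf L\Phi u=0$. If $\mathrm{HR}_k$ holds on $T_x\mathcal X$, its case $N=n+1$, $m=r$ gives
$$0<\epsilon_{p,q}\,\omega^k\{\mathsf L\hat u,\hat u\}=\tau\wedge\epsilon_{p,q}\,\omega^k\{\Phi u,u\}.\qquad\square$$

The next lemma is a special case of a theorem of Xiao [Xi]. We include the short proof, which follows Timorin's argument [Ti].

**Lemma 2.2.** *If $\alpha\ge0$ is a scalar $(1,1)$-form of rank at least $N-k$ on $T$, then $\mathsf L=\alpha\wedge\cdot$ satisfies $\mathrm{HR}_k$.*

*Proof.* The case $k=0$ is classical. The segment from $\alpha$ to $\omega$ preserves the hypothesis, so by the deformation principle it suffices to prove (HL). We use induction on $N$.

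Let $k\ge1$, $m+j+k=N$ and $\Omega=\omega^{k-1}\alpha^j$. Suppose $\omega\Omega u=0$ with $u$ of type $(p,q)$ and degree $m$.

Choose an orthonormal coframe $\zeta_1,\dots,\zeta_N$ such that $\alpha$ has rank at least $N-k$ on every hyperplane $T_a=\ker\zeta_a$. This is automatic if $\alpha>0$. Otherwise it suffices that no $T_a$ contains $\ker\alpha$.

By induction, on $T_a$ the form $\Omega$ is bijective in degree $m$ and $\Omega\omega^2$ is bijective in degree $m-2$. This remains true as $\alpha$ is deformed to $\omega$. Hence $\epsilon_{p,q}\Omega\{\cdot,\cdot\}$ is positive definite on $\ker(\omega\Omega)$ on $T_a$. Now
$$0=\epsilon_{p,q}\,\omega\Omega\{u,u\}=\sum_a i\zeta_a\wedge\bar\zeta_a\wedge\epsilon_{p,q}\,\Omega\{u,u\}$$
forces $u|_{T_a}=0$ for all $a$. Thus $\omega\wedge u=0$, and $u=0$ because $m<N$. $\square$

We normalize norms so that $|dz_a|=1$ when the metric form is $i\sum dz_a\wedge d\bar z_a$.

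**Lemma 2.3.** *Let $\mathsf L=\alpha+B$, with $\alpha>0$ scalar and $\rho:=\|B\wedge\cdot\|\le(\log2)/\sqrt N$. Then $\mathrm{HR}_0$ holds.*

*Proof.* Using the path $\alpha+sB$, it suffices to prove that $\mathsf L^j$ is injective on $W^{N-j}$ for $1\le j\le N$. We may assume $\rho>0$.

Let $W_\ell$ be the span of the forms $\alpha^eu$, where $u$ is $\alpha$-primitive of degree $N-\ell$. The spaces $W_\ell$ are mutually orthogonal. For $0\le e<\ell$,
$$|\alpha^{e+1}u|^2=(e+1)(\ell-e)\,|\alpha^eu|^2\ge\ell\,|\alpha^eu|^2 .$$
For $1\le e\le j$ consider
$$\Pi_e=(\alpha^j)^{-1}\alpha^{j-e}:W^{N-j+2e}\to W^{N-j}.$$
On $W_\ell$, this map is zero if $\ell<j$, and it is the inverse of $\alpha^e$ if $\ell\ge j$. Hence $\|\Pi_e\|\le j^{-e/2}$.

Since $\alpha$ and $B$ commute, on $W^{N-j}$ we have
$$\|(\alpha^j)^{-1}\mathsf L^j-\mathrm{Id}\|=\Big\|\sum_{e=1}^j\binom je\Pi_eB^e\Big\|\le\Big(1+\frac\rho{\sqrt j}\Big)^j-1<\exp(\rho\sqrt j)-1\le1 .$$
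So $\mathsf L^j$ is injective. $\square$

**Proof of Theorem B.** (a) Lemma 2.2 gives $\mathrm{HR}_k$ on the fibres. At a given point, replace $i\Theta_L$ by $i\Theta_L+s\gamma$, where $\gamma$ is a positive form and $s>0$. Lemmas 2.2 and 2.1 show that the corresponding $\Phi_s$ is positive. Letting $s\to0$ gives $\Phi\ge0$.

(b) This follows from Lemmas 2.3 and 2.1.

(c) Put $\alpha=i\Theta_{\det G}>0$. On a subspace of dimension $N\le n+1$, use $\alpha$-orthonormal coordinates to write
$$B_0=-i\Theta_{G^*}=i\sum B_{j\bar l}\,dz_j\wedge d\bar z_l .$$
For $z\in\mathbb C^N$, the matrix $B(z)=\sum B_{j\bar l}z_j\bar z_l$ is semipositive with trace $|z|^2$. Hence $\operatorname{tr}B(z)^2\le|z|^4$. Integration against the standard complex Gaussian gives
$$\operatorname{tr}\Big(\sum_jB_{j\bar j}\Big)^2+\sum_{j,l}\|B_{j\bar l}\|_{HS}^2\le N(N+1).$$

A scalar $(1,1)$-form $\beta$ satisfies $\|\beta\wedge\cdot\|\le\sqrt N\,|\beta|$, by the singular value decomposition of its coefficient matrix. Applying this to the matrix entries of $B_0$ and summing the squares gives $\|B_0\wedge\cdot\|\le N\sqrt{N+1}$.

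The bundle $F$ is an orthogonal holomorphic summand of $(G^*)^{\otimes a}\otimes(\det G)^{-b}$. So $\mathsf L=b\alpha+B$, and with respect to the metric $b\alpha$,
$$\|B\wedge\cdot\|\le\frac{aN\sqrt{N+1}}b\le\frac{\sqrt{3/2}}{2\sqrt N}<\frac{\log2}{\sqrt N}.$$
Thus (b) applies. $\square$

## 3. Hodge theory with the curvature as Lefschetz operator

Fix a fibre $X$ on which $\mathrm{HR}_k$ holds. Let $V^m=W^m/\ker\omega^k$, regarded as a vector bundle on $X$, and let $\mathcal V^m$ be its space of smooth sections. By (HL):

* $V^m=W^m$ for $m\le r$, and $V^m=0$ for $m>2r$;
* $\mathsf L^j:V^{r-j}\to V^{r+j}$ is an isomorphism.

The operators $\partial,\bar\partial,\mathsf L$ and the pairing $\omega^k\{\cdot,\cdot\}$ descend to $\mathcal V$, because $\omega$ is closed. The definition of $\mathsf L$ and the Bianchi identity give
$$\partial\bar\partial+\bar\partial\partial=i\mathsf L,\qquad[\mathsf L,\partial]=[\mathsf L,\bar\partial]=0. \tag{8}$$

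For $m=p+q\le r$, put $\ell=r-m$ and $P^{p,q}=\ker\mathsf L^{\ell+1}\subset V^{p,q}$. Write $\mathsf L_j=\mathsf L^j/j!$ and $\mathsf L_{-1}=0$. Iterating (7) and using the isomorphisms above shows that $V$ is the direct sum of the smooth subbundles $\mathsf L_jP^{p,q}$, $0\le j\le\ell$. For $u\in P^{p,q}$ define
$$\Lambda\mathsf L_ju=(\ell-j+1)\,\mathsf L_{j-1}u,\qquad\star\,\mathsf L_ju=\overline{\epsilon_{p,q}}\;\mathsf L_{\ell-j}u .$$
On $V^m$ we then have $[\Lambda,\mathsf L]=r-m$ and $\star^2=(-1)^m$. For forms of the same degree set
$$\langle a,b\rangle=\int_X\omega^k\{a,\star b\}.$$
Distinct Lefschetz summands are pointwise orthogonal, by type or by moving powers of $\mathsf L$ across the pairing. On each summand the integrand is positive definite, by $\mathrm{HR}_k$. So this is an $L^2$ inner product for a smooth Hermitian metric on $V$.

If $a,b$ have type $(p,q)$ with $p+q=r$ and $b$ is primitive, then
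$$\langle a,b\rangle=\epsilon_{p,q}\int_X\omega^k\{a,b\}. \tag{9}$$

Let $\Box'=\partial\partial^*+\partial^*\partial$ and $\Box''=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$, with formal adjoints taken in $\mathcal V$.

**Proposition 3.1.** *On $\mathcal V^m$,*
$$\bar\partial^*=-i[\Lambda,\partial],\qquad\partial^*=i[\Lambda,\bar\partial],\qquad\Box''=\Box'+(r-m).$$

*Proof.* Stokes' theorem gives $\bar\partial^*=-\star\partial\star$ and $\partial^*=-\star\bar\partial\star$.

Let $u$ be a section of $P^{p,q}$ and $\ell=r-p-q$. By (8), $\mathsf L^{\ell+1}\partial u=0$. So the Lefschetz decomposition of $\partial u$ has only two terms:
$$\partial u=u_0+\mathsf Lu_1,\qquad u_0\in P^{p+1,q},\quad u_1\in P^{p,q-1},$$
with $u_0=0$ if $\ell=0$. The definition of $\Lambda$ gives
$$\Lambda\partial\mathsf L_ju=(\ell-j)\mathsf L_{j-1}u_0+(j+1)(\ell-j+1)\mathsf L_ju_1,$$
$$\partial\Lambda\mathsf L_ju=(\ell-j+1)\big(\mathsf L_{j-1}u_0+j\,\mathsf L_ju_1\big).$$
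Therefore
$$[\Lambda,\partial]\mathsf L_ju=-\mathsf L_{j-1}u_0+(\ell-j+1)\mathsf L_ju_1 .$$

Next, $\overline{\epsilon_{p,q}\epsilon_{p+1,q}}=-i$ and $\overline{\epsilon_{p,q}\epsilon_{p,q-1}}=i$. Hence
$$\begin{aligned}-\star\partial\star\mathsf L_ju&=-\overline{\epsilon_{p,q}}\,\star\big(\mathsf L_{\ell-j}u_0+(\ell-j+1)\mathsf L_{\ell-j+1}u_1\big)\\&=i\,\mathsf L_{j-1}u_0-i(\ell-j+1)\mathsf L_ju_1 .\end{aligned}$$
This proves the first identity.

For $\bar\partial u$, the two primitive components have types $(p,q+1)$ and $(p-1,q)$. Both products of $\epsilon$'s change sign, and the same computation proves the second identity.

Finally, expanding the commutators and using (8),
$$\Box''-\Box'=-i[\Lambda,\partial\bar\partial+\bar\partial\partial]=[\Lambda,\mathsf L].\qquad\square$$

In degree $r$ we write $\Box=\Box'=\Box''$. For $k>0$ this operator need not be elliptic, so we obtain harmonic representatives from the full Dolbeault complex.

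Give $W^{p,q}$ the metric constructed above if $p+q\le r$, and any smooth metric if $p+q>r$. The Dolbeault complex is elliptic for every choice of metrics. Thus for $p+q\le r$ we have the orthogonal Hodge decomposition
$$\ker\bar\partial=\mathbb H^{p,q}\oplus\operatorname{im}\bar\partial,\qquad\mathbb H^{p,q}=\ker\bar\partial\cap\ker\bar\partial^*. \tag{10}$$
In (10), $\ker\bar\partial$ consists of the forms that are closed as forms, and not merely modulo $\ker\omega^k$. The adjoint $\bar\partial^*$ involves only degrees at most $r$, so it agrees with the adjoint in $\mathcal V$.

**Proposition 3.2.** *$\mathbb H^{p,q}=0$ for $p+q<r$. For $p+q=r$,*
$$\mathbb H^{p,q}=\{u:\bar\partial u=0,\ \omega^k\partial u=0\},$$
*and these forms are primitive.*

*Proof.* In degree less than $r$ we have $\Box''\ge1$, which gives the vanishing.

In degree $r$, an element $u\in\mathbb H^{p,q}$ satisfies $\Box'u=\Box''u=0$. So $\partial u=0$ in $\mathcal V$, which means $\omega^k\partial u=0$.

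Conversely, the two equations give $\mathsf Lu=0$ in $\mathcal V$ by (8). Thus $u$ is primitive, $\Lambda u=0$, and $\bar\partial^*u=-i[\Lambda,\partial]u=0$. $\square$

Together with (9) and (10), this proves Theorem A(i).

The operator $\Box+1$ is injective on $\mathcal V^r$. For $a$ in its image, $(\Box+1)^{-1}a$ is therefore well defined, and $\langle(\Box+1)^{-1}a,a\rangle\ge0$.

**Lemma 3.3.** *Let $a,b$ be forms of degree $r$ and types $(p,q)$, $(p-1,q+1)$. Suppose that $\bar\partial b=0$ and $\omega^k\nabla(a+b)=0$. Then $a$ and $b$ are primitive, $\partial^*a=\bar\partial^*b$, the form $a$ lies in the image of $\Box+1$, and*
$$\|a\|^2-\|b^\perp\|^2=\langle(\Box+1)^{-1}a,a\rangle .$$

*Proof.* In $\mathcal V$ we have $\partial a=0$ and $\bar\partial a+\partial b=0$. Also $i\mathsf L(a+b)=\nabla^2(a+b)=0$, so $a$ and $b$ are primitive. By Proposition 3.1,
$$w:=\partial^*a=i\Lambda\bar\partial a=-i\Lambda\partial b=\bar\partial^*b .$$

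By Hodge theory, $b^\perp=\bar\partial\beta$ for a smooth $\beta$ with $\bar\partial^*\beta=0$. Since $\beta$ has degree $r-1$,
$$(\Box'+1)\beta=\Box''\beta=w .$$
Moreover $\Box a=\Box'a=\partial w$. Hence
$$(\Box+1)(a-\partial\beta)=\partial w+a-\partial(\Box'+1)\beta=a .$$
Finally,
$$\langle a-\partial\beta,a\rangle=\|a\|^2-\langle\beta,w\rangle=\|a\|^2-\|\bar\partial\beta\|^2.\qquad\square$$

## 4. Proof of the curvature formula

Let $p+q=r$, put $\epsilon=\epsilon_{p,q}$, and assume that $h^{p,q}$ is constant. Choose the auxiliary metrics of Section 3 smoothly in $t$. By the Kodaira–Spencer theorem [KS], the harmonic projection and Green operator of the Dolbeault Laplacian then depend smoothly on $t$. So the metric is smooth, and smooth sections of $\mathcal H^{p,q}(F)$ are smooth families $u$ of forms in $\mathbb H^{p,q}$.

**Step 1: equations on the fibres.** Let $\sigma$ be the vertical form that restricts to $\partial u$ on each fibre. By (4), modulo multiples of $\tau$,
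$$\bar\partial\hat u\equiv dt\wedge\eta+d\bar t\wedge\nu,\qquad\nabla\hat u\equiv\sigma+dt\wedge(\mu+\eta)+d\bar t\wedge(\xi+\nu). \tag{11}$$
If $k>0$, write $\omega=\omega_V+c\tau$ with $\omega_V$ vertical. Then
$$\omega^k=\omega_V^k+kc\,\tau\,\omega_V^{k-1},\qquad\omega_V^k\sigma=0. \tag{12}$$
If $k=0$, then $\sigma=0$.

Apply $\bar\partial$ to the first congruence in (11), and wedge with $d\bar t$ or $dt$. This gives $\bar\partial\eta=\bar\partial\nu=0$ on the fibres.

Multiply the second congruence by $\omega^k$, which removes $\sigma$ modulo $\tau$, and apply $\nabla$. The left side becomes $i\omega^k\mathsf L\hat u$, which is a multiple of $\tau$ by (3). Wedging with $d\bar t$ or $dt$ gives
$$\omega^k\nabla(\mu+\eta)=0,\qquad\omega^k\nabla(\xi+\nu)=0\qquad\text{on the fibres.}$$

By Proposition 3.2, these equations persist when harmonic parts are subtracted. Lemma 3.3 shows that $\mu,\eta,\xi,\nu$ are primitive and that
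$$\begin{aligned}\|\mu^\perp\|^2-\|\eta^\perp\|^2&=\langle(\Box+1)^{-1}\mu^\perp,\mu^\perp\rangle,\\ \|\xi^\perp\|^2-\|\nu^\perp\|^2&=\langle(\Box+1)^{-1}\xi^\perp,\xi^\perp\rangle.\end{aligned}\tag{13}$$

**Step 2: the Chern connection.** Let $g$ be a smooth function on $S$. Replacing $u$ by $gu$ replaces $\hat u$ by $g\hat u$, and replaces $(\mu,\eta,\xi,\nu)$ by
$$(g\mu+g_tu,\ g\eta,\ g\xi,\ g\nu+g_{\bar t}u).$$
So $\mu^\perp,\eta,\xi$ are tensorial in $u$, and
$$Du=H\mu\,dt+H\nu\,d\bar t$$
defines a connection. By (9), (11) and (12), for any second section $u'$,
$$\langle Du,u'\rangle=\epsilon\,f_*\big(\omega^k\{\nabla\hat u,\hat u'\}\big). \tag{14}$$
We also have $\langle u,u'\rangle=\epsilon f_*(\omega^k\{\hat u,\hat u'\})$, and fibre integration commutes with $d$. Hence $D$ is compatible with the metric.

A holomorphic section is locally represented by a $\bar\partial$-closed $(0,q)$-form with values in $\Omega^p_{\mathcal X/S}\otimes F$. Lift this to a $(p,q)$-form $w$ on $\mathcal X$. Then $\bar\partial w$ is a multiple of $dt$. By smoothness of the Green operator,
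$$\hat u=w+\bar\partial\chi+dt\wedge a+d\bar t\wedge b$$
for smooth forms $\chi,a,b$. Thus $\nu=-\bar\partial b$ on the fibres, and $H\nu=0$. So $D$ is the Chern connection.

**Step 3: the Kodaira–Spencer terms.** On a fibre $X$, the map $\theta$ is the connecting homomorphism of
$$0\to dt\wedge\Omega_X^{p-1}\otimes F\to(\Omega^p_{\mathcal X}\otimes F)|_X\to\Omega^p_X\otimes F\to0 .$$
Hence $\theta u=H\eta$.

Let $u'\in\mathbb H^{p+1,q-1}$ on $X$, and let $w$ be any smooth extension of $u'$ of the same type. The function $f_*(\omega^k\{w,\hat u\})$ vanishes identically, for reasons of type. Since $\omega^k\nabla u'=\omega^k\nabla u=0$ on $X$, the $dt$-coefficient of its differential gives
$$\int_X\omega^k\{\iota_v\bar\partial w,u\}+\int_X\omega^k\{u',\xi\}=0 .$$
The form $\iota_v\bar\partial w|_X$ represents $\theta u'$, and $\epsilon_{p+1,q-1}=-\epsilon$. By (9), $\langle\theta u',u\rangle=\langle u',\xi\rangle$. Thus
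$$H\eta=\theta u,\qquad H\xi=\theta^*u. \tag{15}$$

**Step 4: the curvature.** Apply $d$ to (14) with $u'=u$. We obtain
$$\begin{aligned}&\big(\langle Ru,u\rangle-\|H\mu\|^2+\|H\nu\|^2\big)\,dt\wedge d\bar t\\&\qquad=\epsilon f_*\big(\omega^k\{i\mathsf L\hat u,\hat u\}\big)+(-1)^{r+1}\epsilon f_*\big(\omega^k\{\nabla\hat u,\nabla\hat u\}\big).\end{aligned}$$
By (3), the first term on the right is $-\langle\Phi u,u\rangle\,dt\wedge d\bar t$.

In the second term, the $\tau$-component of $\nabla\hat u$ could pair only with $\omega_V^k\sigma$, which is zero. So (11) and (12) give
$$\begin{aligned}\omega^k\{\nabla\hat u,\nabla\hat u\}={}&(-1)^r\,dt\wedge d\bar t\wedge\omega_V^k\big(\{\mu+\eta,\mu+\eta\}-\{\xi+\nu,\xi+\nu\}\big)\\&+kc\,\tau\,\omega_V^{k-1}\{\sigma,\sigma\}.\end{aligned}$$
The four forms are primitive, and $\epsilon_{p\mp1,q\pm1}=-\epsilon$. By (9),
$$\epsilon\int_X\omega^k\{\mu+\eta,\mu+\eta\}=\|\mu\|^2-\|\eta\|^2,\qquad\epsilon\int_X\omega^k\{\xi+\nu,\xi+\nu\}=\|\nu\|^2-\|\xi\|^2 .$$

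If $k>0$, the form $\sigma$ has degree $n-k+1$ and is killed by $\omega^k$ on $X$. It is therefore primitive for $\omega$ in the classical sense. Since $(-1)^{r+1}i\epsilon=-\epsilon_{p+1,q}$, its contribution to the coefficient of $dt\wedge d\bar t$ is
$$-k\int_Xc\,\epsilon_{p+1,q}\,\omega^{k-1}\{\sigma,\sigma\}=-k!\int_Xc\,|\sigma|^2_\omega\,dV_\omega,\qquad dV_\omega=\frac{\omega^n}{n!}.$$

Collecting terms,
$$-\langle Ru,u\rangle=\langle\Phi u,u\rangle+k!\int_Xc\,|\sigma|_\omega^2\,dV_\omega+\|\mu^\perp\|^2-\|\eta\|^2+\|\xi\|^2-\|\nu^\perp\|^2 .$$
Substituting (13) and (15) gives (5). The assertion on $\Phi$ is Lemma 2.1. This proves Theorem A(ii).

**Step 5: the case $k=0$.** Now $V=W$ and $\Box$ is elliptic. Denote its eigencomponents by subscripts.

By Lemma 3.3, $\bar\partial^*\eta=\partial^*\mu$. In degree $n-1$ we have $\Box''=\Box'+1$, so comparing eigencomponents gives $\bar\partial^*\eta_\lambda=\partial^*\mu_{\lambda-1}$. Since $\bar\partial\eta=0$ and $\partial\mu=0$, taking norms yields
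$$\lambda\|\eta_\lambda\|^2=(\lambda-1)\|\mu_{\lambda-1}\|^2 .$$
Hence $\eta_\lambda=0$ for $0<\lambda\le1$, and
$$\langle(\Box+1)^{-1}\mu^\perp,\mu^\perp\rangle-\|H\eta\|^2=\sum_{\lambda>1}\frac{\|\eta_\lambda\|^2}{\lambda-1}-\|\eta_0\|^2=\langle(\Box-1)^{-1}\eta,\eta\rangle .$$
With (15), this turns (5) into (6).

Finally let $F=L^{-1}$ with $L$ fibrewise positive. Then $\star$ is the usual Hodge star of $i\Theta_L|_X$, so the inner product and the Laplacian are the usual ones.

Take $v$ horizontal for $i\Theta_L$. The vertical extension of $u$ solves (3), with $\Phi=\varphi$. Applying $\bar\partial$ to $\iota_v\hat u=0$ gives $\eta=A\cup u$, where $A=\bar\partial v|_X$. Applying $\partial$ to $\iota_{\bar v}\hat u=0$ gives $\xi=\bar A\cup u$. Thus (6) is (1).

The metric conjugate $\psi$ of $u$ is a harmonic $L$-valued form in the dual bundle, whose curvature at $\psi$ is $-\langle Ru,u\rangle$. Written in terms of $\psi$, formula (1) is [Na, Theorem 1]. $\square$

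## 5. Proof of Theorem C

Remove a finite set from $S$ so that, on the complement $S^\circ$, the map $f$ is smooth, all the $h^{p,q}$ are constant, and $\mathcal G$ is a $\theta$-invariant subbundle.

Let $e_1,\dots,e_g$ be an orthonormal basis of a fibre of $\mathcal G$. Invariance gives
$$\sum_a\|\theta e_a\|^2=\sum_{a,b}|\langle\theta e_a,e_b\rangle|^2\le\sum_b\|\theta^*e_b\|^2 .$$
Curvature decreases in holomorphic subbundles. So (5), summed over bidegrees, gives
$$\operatorname{tr}R^{\mathcal G}\le-\sum_a\langle\Phi e_a,e_a\rangle\le0\qquad\text{on }S^\circ. \tag{16}$$

Let $t=0$ be a removed point. We claim that every local section $s$ of the direct image satisfies
$$\|s\|_t^2\le C\,\big|\log|t|\big|^n\qquad\text{for small }t\ne0. \tag{17}$$

Represent $s$ by a smooth $\bar\partial$-closed $(0,q)$-form $w$ with values in $\Omega^p_{\mathcal X/S}(\log)\otimes F$. Fix a Hermitian metric $\gamma$ on $\mathcal X$. The tangent spaces of smooth fibres and their limits form a compact set on which $\mathrm{HR}_k$ holds. The pointwise metrics of Section 3 are therefore uniformly equivalent to those of $\gamma$. Harmonic forms minimize the norm in their class, so
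$$\|s\|_t^2\le C\int_{X_t}|w|_\gamma^2\,\gamma^n .$$

Cover $X_0$ by finitely many small polydiscs in which $t=z_0^{a_0}\cdots z_e^{a_e}$. Put
$$\zeta_j=dz_j/z_j\ \ (j\le e),\qquad\zeta_j=dz_j\ \ (j>e),\qquad\gamma_{\log}=i\sum_j\zeta_j\wedge\bar\zeta_j .$$
The form $w$ is a combination of the forms $\zeta_I\wedge d\bar z_J$ with bounded coefficients. On $X_t$,
$$|\zeta_I\wedge d\bar z_J|^2_\gamma\,\gamma^n\le C\,i^{p^2}\zeta_I\wedge\bar\zeta_I\wedge\gamma^{n-p}\le C'\gamma_{\log}^n=C''\prod_{j=1}^ni\zeta_j\wedge\bar\zeta_j .$$
The last equality uses $\sum_{j\le e}a_j\zeta_j=0$ on $X_t$. In the polydisc, the projection of $X_t$ to $(z_1,\dots,z_n)$ has at most $a_0$ sheets, and $|z_j|\ge|t|$ for $j\le e$. Integration proves (17).

For a local frame $s_1,\dots,s_g$ of $\mathcal G$, put $\psi=\log\|s_1\wedge\dots\wedge s_g\|^2$. By (16), $\psi$ is subharmonic on the punctured disc. By (17), $\psi\le C\log\big|\log|t|\big|$ near $0$. Apply the maximum principle to $\psi+\delta\log|t|$ and let $\delta\downarrow0$. This shows that $\psi$ is bounded above near $0$, so it extends subharmonically.

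The currents $i\partial\bar\partial\psi$ glue to a nonnegative measure on $S$ of total mass $-2\pi\deg\mathcal G$. By (16), this measure is nonzero if $\Phi>0$ over an open set.

For the bundles in Theorem B(b) and (c), Lemma 2.3 applies to every tangent hyperplane, so all the hypotheses hold. $\square$

## 6. Proof of Theorem D

### Parts (i) and (ii)

Let $S$ be an elliptic curve and let $\pi:C\to S$ be a double cover branched at two points. Then $C$ has genus $2$, and $\pi_*\mathcal O_C=\mathcal O_S\oplus M^{-1}$ with $\deg M=1$.

On $S\times S$ consider the curves
$$D_1=\{x=0\},\qquad D_2=\{y=0\},\qquad D_3=\{x+y=0\}.$$
They satisfy $D_i^2=0$ and $D_iD_j=1$ for $i\ne j$. The bundle $N=\mathcal O(D_2+2D_3)$ is ample. Hence $L_0=(\pi\times\mathrm{id})^*N$ is ample on $C\times S$ and has a positive metric.

Put $N'=N\otimes\mathrm{pr}_1^*M^{-1}$. Then $N'\cdot D_2=1$ and $(N')^2=-2$. So $R^1\mathrm{pr}_{2*}N'=0$, and $\mathrm{pr}_{2*}N'$ is a line bundle of degree $\chi(N')=-1$. It is a direct summand of $\mathrm{pr}_{2*}L_0$. By duality, for the family $C\times S\to S$, the bundle $\mathcal H^{1,1}(L_0^{-1})$ has a line bundle summand $Q$ of degree $1$.

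For (i), let
$$Y=C^{p+q-2}\times\mathbb P^{\,n-p-q+1},$$
and let $L_1$ be the pullback to $Y$ of the canonical bundle of $C^{p+q-2}$, with a positive metric on the latter. Both $H^{1,0}(C,K_C^{-1})$ and $H^{0,1}(C,K_C^{-1})$ are nonzero, so $H^{p-1,q-1}(Y,L_1^{-1})\ne0$.

On $C\times Y\times S\to S$, the bundle $L=L_0\boxtimes L_1$ is semipositive, with fibrewise curvature rank $p+q-1$. By the Künneth formula, $Q$ is a summand of $\mathcal H^{p,q}(L^{-1})$.

For (ii), take $Y=\mathbb P^2$ and $E=L_0\boxtimes T_{\mathbb P^2}$, which is Griffiths positive. Since $H^1(\mathbb P^2,\Omega^1)\ne0$, the bundle $Q$ is a summand of $\mathcal H^{1,2}(E^*)$.

Both families are products, so $\theta=0$. Inequality (2) would then force $\deg Q\le0$, a contradiction. $\square$

### Part (iii)

Let $C$ have genus $4$, and let $L_0=\mathcal O_C(x_0)$ carry a positive metric $e^{-\phi_0}$. The space $U=H^0(C,K_C\otimes L_0^{-1})$ has a basis $u_1,u_2,u_3$.

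Choose a local coordinate $z$ and a local frame, and regard $u=(u_1,u_2,u_3)$ as a vector of functions. Centre the coordinate at a point where the Wronskian $\det(u,u',u'')$ is nonzero. Let $w=u\times u'$ be the complex bilinear cross product, so that $w\cdot u=w'\cdot u=0$.

Take a nonzero cutoff function $g\ge0$ supported near $z=0$, and put $\phi_j=g\,\overline{w_j}$ for $j=1,2,3$. Then
$$\sum_j\phi_j\bar u_j=0,\qquad\sum_j(\partial_{\bar z}\phi_j)\,\bar u_j=0. \tag{18}$$

For $\delta>0$, give the pullback $L$ of $L_0$ to $C\times\mathbb C^3$ the weight
$$\phi=\phi_0+2\operatorname{Re}\sum_jt_j\phi_j+\frac{\big|\sum_jt_j\partial_{\bar z}\phi_j\big|^2}{\partial_z\partial_{\bar z}\phi_0}+\delta|t|^2 .$$
At $t=0$, the Schur complement of the fibre entry in the complex Hessian is $\delta\,\mathrm{Id}$. So $L$ is positive over a small ball.

The Hermitian dual of $R^1f_*L$ is the trivial bundle with fibre $U$ and metric $\int_Ci\,a\wedge\bar b\,e^{\phi}$. Let $P$ be the orthogonal projection onto $U$ at $t=0$, and put $dm=e^{\phi_0}\,i\,dz\wedge d\bar z$. Differentiating the metric gives, at $t=0$,
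$$\langle R_{j\bar l}a,b\rangle=\langle P(\phi_ja),\phi_lb\rangle-\int_C(\phi_{t_j\bar t_l}+\phi_j\bar\phi_l)\,a\bar b\,dm .$$
By (18),
$$\Sigma:=\sum_{j,l}\langle R_{j\bar l}u_l,u_j\rangle=I-\delta\sum_j\|u_j\|^2,\qquad I=\sum_{j,l}\langle P(\phi_ju_l),\phi_lu_j\rangle\in\mathbb R .$$

By Taylor expansion, $w(x)\cdot u(y)=(y-x)^2Z(x,y)$, where $Z$ is holomorphic and
$$Z(0,0)=\tfrac12\det(u,u',u'')(0)\ne0 .$$
Let $K$ be the kernel of $P$. Then
$$I=\iint K(x,y)\,Z(x,y)\overline{Z(y,x)}\;|x-y|^4\,g(x)g(y)\,dm(x)\,dm(y).$$
Since $K(0,0)|Z(0,0)|^2>0$, we have $I>0$ when the support of $g$ is small enough. Fix such a $g$, and then choose $\delta$ so small that $\Sigma>0$.

The Nakano form of $R^1f_*L$ on the tensor $\sum_j\partial/\partial t_j\otimes\langle\cdot,u_j\rangle$ equals $-\Sigma$, which is negative. $\square$
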